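\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\uInd}{\mathrm{uInd}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sm}{\mathcal{C}^{\infty}}
\newcommand{\triv}{\mathbf{1}}
\renewcommand{\Re}{\mathrm{Re}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
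\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the relative converse theorem]{A short proof of the relative converse theorem for Galois and linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Ok, Matringe proved that central values of Rankin--Selberg gamma factors detect the square integrable representations of $p$-adic $\GL_n$ with a Galois or a linear model. We give a short proof, which covers all generic unitary representations. A cyclic vector argument shows that the period of a compactly supported Whittaker function is compactly supported on the symmetric space. With this in hand, Schur's test and Fubini's theorem take the place of harmonic analysis on Harish-Chandra Schwartz spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non Archimedean local field whose characteristic is not $2$. We treat two cases together. In the \emph{Galois case}, $E$ is a quadratic extension of $F$, $a=1$, and $\theta$ acts on matrices by Galois conjugation. In the \emph{linear case}, $E=F$, $a=2$, and $\theta$ is conjugation by $\diag(1,-1,1,\dots)$. Put $G_m=\GL_m(E)$ and $H_m=G_m^\theta$. An irreducible smooth complex representation of $G_m$ is \emph{distinguished} if it carries a nonzero $H_m$-invariant linear form. We fix a non trivial character $\psi$ of $E$, which in the Galois case is required to be trivial on $F$. Our goal is the following statement (Theorem \ref{thm main}).

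\begin{thm*}[RLC$(n,n-1)$]
Let $n\geq 2$ and let $\pi$ be an irreducible generic unitary representation of $G_{an}$, for instance a square integrable one. Suppose that $\gamma(1/2,\pi,\pi',\psi)=1$ for every irreducible tempered distinguished representation $\pi'$ of $G_{a(n-1)}$. Then $\pi$ is distinguished.
\end{thm*}

For $\pi$ square integrable and $F$ of characteristic zero, this is the main theorem of Matringe's paper \cite{Mat}. The Galois case had been treated by Hakim for $n=2$ \cite{Hak}, by Ok for cuspidal $\pi$ \cite{Ok}, by Hakim and Offen for $n=3$ and for conjugate selfdual discrete series \cite{HO}, and by Matringe and Offen for discrete series not of the form $\mathrm{St}_2(\rho)$ \cite{MO}. According to \cite[Remark 6.9]{Mat}, Beuzart-Plessis observed that the steps of \cite{Mat}, combined with results of \cite{BP}, extend the theorem to tempered $\pi$.

The outline of our proof is that of Ok and Matringe. Let $m=an-1$, and let $N_m$ be the upper triangular unipotent group. From a Whittaker function of $\pi$, the functional equation produces a function $\Phi\in\Ind_{N_m}^{G_m}(\psi)$ orthogonal to the Whittaker functions of the representations which make up $L^2(H_m\backslash G_m)$. The theorem follows if the period $\ell(\Phi)=\int_{N_m^\theta\backslash H_m}\Phi(h)\,dh$ vanishes, and this is where the difficulty lies. In \cite{Mat}, a central average of $\Phi$ is lifted to a Harish-Chandra Schwartz function on the group, by means of stable integrals and asymptotic expansions of partial Fourier coefficients of matrix coefficients. The lift is then analysed with Bernstein's inversion formula \cite{Ber88} for the Schwartz space of the symmetric space, the theory of tempered symmetric pairs, and Ok's inversion formula for Whittaker functions.

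We do not lift $\Phi$, and we use none of these tools. Our main observation is Proposition \ref{prop support}: if $\Psi$ is compactly supported modulo $N_m$, then $g\mapsto \ell(R(g)\Psi)$ is compactly supported modulo $H_m$. Its proof is a few lines of linear algebra. Hence $\ell(\Psi)$ is a scalar product in $L^2(H_m\backslash G_m)$, which we can expand along any decomposition of this space into irreducibles. We cut $\Phi$ into compactly supported pieces and add up their expansions. The one estimate on the symmetric space which this requires comes from Schur's test. In the linear case the hypothesis must also be carried from $G_{m-1}$ to $G_m$. A single Fourier transform does this, where \cite{Mat} appeals to the classification of distinguished generic representations in \cite{Mat15}. In the end no theorem on symmetric spaces or on distinction is quoted, not even multiplicity one.

Several devices are borrowed. The test functions of Section \ref{sec compact} are modelled on Howe vectors, see \cite{Rod} and \cite{Bar}. The matrix attached to a cyclic vector is classical, and familiar from the Jacquet--Rallis trace formula. Proposition \ref{prop support} is a relative of the stabilization of unipotent integrals in \cite{Ok} and \cite{LM}, and of W. Zhang's smoothing of the Flicker--Rallis period \cite{Zha}. Lemma \ref{lm schur} is a form of Herz's majorization principle \cite{Her}, and Proposition \ref{prop decomposition}(1) is the elementary case of the Gelfand--Kostyuchenko method of \cite{Ber88}. The Fourier transform in Lemma \ref{lm odd} is an unfolding in the sense of \cite{SV}. The resulting isomorphism with the Shalika model in even rank appears in \cite{Duh}.

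Section \ref{sec prel} lists the classical facts which we quote. Section \ref{sec L2} concerns $L^2(H_m\backslash G_m)$, and Section \ref{sec compact} proves the compactness of supports. The theorem is deduced in Section \ref{sec RLC}.

\section{Preliminaries}\label{sec prel}

\subsection{Groups and measures}

We write $O$, $\fp$, $q$, $\val$ and $|\cdot|=q^{-\val}$ for the ring of integers of $E$, its maximal ideal, the order of its residue field, its valuation and its absolute value. In $G_m$ we have the upper and lower triangular subgroups $B_m=T_mN_m$ and $B_m^-$, the diagonal torus $T_m$, the group $K_m=\GL_m(O)$ and the antidiagonal permutation matrix $w_m$. We put $X_m=H_m\backslash G_m$, and omit the index $m$ when it is fixed. For $t\in T$ let
\[\delta(t)=\prod_{i<j}|t_i/t_j|,\qquad \|t\|=\sum_i \max(\val(t_i),-\val(t_i)).\]
The notation $f_1\prec f_2$ means that $f_1\leq Cf_2$ for some constant $C$, and $R$ denotes right translation. Integrals over compact groups are taken for the probability Haar measure.

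In the linear case, $H$ consists of the $h\in G$ with $h_{ij}=0$ for $i-j$ odd. We view such an $h$ as a pair $(h_1,h_2)$, formed by the entries with odd and with even indices. Let $\eta$ be the character $|\det h_1/\det h_2|^{1/2}$ of $H$ in the linear case with $m$ even, and let $\eta=\triv$ in all other cases. Counting roots shows that the modulus character of $B^\theta$ is $\eta^{-1}\delta^{1/2}$. The Iwasawa decompositions $G=NTK$ and $H=N^\theta T^\theta K^\theta$ therefore give
\begin{align}
\int_{N\backslash G}f(g)\,dg&=\int_T\int_K f(tk)\,\delta(t)^{-1}\,dk\,dt,\label{eq iwG}\\
\int_{N^\theta\backslash H}f(h)\,dh&=\int_{T^\theta}\int_{K^\theta} f(tk)\,\eta(t)\delta(t)^{-1/2}\,dk\,dt.\label{eq iwH}
\end{align}
We put $\xi(utk)=\delta(t)^{1/2}$ for $(u,t,k)\in N\times T\times K$. Harish-Chandra's function is $\Xi(g)=\int_K\xi(kg)\,dk$.

\subsection{Whittaker functions}

The character $\psi(u)=\psi(\sum_i u_{i,i+1})$ of $N$ is trivial on $N^\theta$ in both cases. Let $\Ind_N^G(\psi)$ be the smoothly induced representation, and $\CS$ its subspace of functions with compact support modulo $N$. Whenever the integrals converge absolutely, we put
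\[(\Phi,W)=\int_{N\backslash G}\Phi(g)\overline{W(g)}\,dg,\qquad \ell(\Phi)=\int_{N^\theta\backslash H}\Phi(h)\,dh\]
for $\Phi,W\in \Ind_N^G(\psi)$. They do converge if $\Phi\in\CS$, and the first one identifies $\Ind_N^G(\psi)$ with the smooth Hermitian dual of $\CS$. The Whittaker model of an irreducible generic representation $\sigma$ is denoted by $\CW(\sigma,\psi)$. If $W$ belongs to it, then $\overline{W}\in\CW(\overline{\sigma},\psi^{-1})$, and $\widetilde W(g)=W(w_m{}^t\!g^{-1})$ belongs to $\CW(\sigma^\vee,\psi^{-1})$.

\subsection{Classical results}\label{sec facts}

Here $\times$ is normalized parabolic induction. In $\sigma\times\triv$, the second factor is the trivial character of $G_1$.

\begin{itemize}
\item[(A)] One has $\Xi(g^{-1})=\Xi(g)$, and $\Xi(t)\prec\delta(t)^{1/2}(1+\|t\|)^d$ on $T$ for some $d$. An irreducible representation is tempered if and only if each of its matrix coefficients $f$ satisfies $|f(k'tk)|\prec \Xi(t)(1+\|t\|)^d$ on $K\times T\times K$ for some $d$. See \cite[II.1, III.2]{Wal}.

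\item[(B)] A unitary representation of $G$ on a separable Hilbert space is a direct integral of irreducible ones \cite[8.5.2, 18.7]{Dix}. The smooth vectors of an irreducible one form an irreducible admissible representation \cite{Ber74}. Unitary induction, denoted by $\uInd$, can be performed in stages and commutes with direct integrals \cite{Mac}.

\item[(C)] If $\sigma$ is irreducible and tempered, then it is generic and $\sigma\times \triv$ is irreducible \cite[\S 9]{Zel}.

\item[(D)] If $\pi$ is an irreducible generic representation of $G_{m+1}$, every element of $\CS$ has the form $g\mapsto W(\diag(g,1))$ with $W\in\CW(\pi,\psi)$ \cite{GK}.

\item[(E)] Let $\pi$ and $\sigma$ be irreducible generic representations of $G_{m+1}$ and $G_m$, and let $\omega_\sigma$ be the central character of $\sigma$. For $W\in\CW(\pi,\psi)$ and $W'\in\CW(\sigma,\psi^{-1})$, the integral
\[I(s,W,W')=\int_{N_m\backslash G_m}W(\diag(g,1))W'(g)|\det g|^{s-1/2}\,dg\]
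converges for $\Re s$ large to a rational function of $q^{-s}$, and
\[I(1-s,\widetilde W,\widetilde{W'})=\omega_\sigma(-1)^m\gamma(s,\pi,\sigma,\psi)\,I(s,W,W').\]
If $\sigma=\sigma'\times\triv$, then $\gamma(s,\pi,\sigma,\psi)=\gamma(s,\pi,\sigma',\psi)\gamma(s,\pi,\triv,\psi)$. See \cite[Theorems 2.7 and 3.1]{JPSS}.
\end{itemize}

The last fact is needed only when the representation $\pi$ of the theorem is not tempered.

\begin{itemize}
\item[(F)] Let $\pi$ be an irreducible generic unitary representation of $G_{m+1}$ and $W\in\CW(\pi,\psi)$. Then $\int_{N_m\backslash G_m}|W(\diag(g,1))|^2|\det g|^{s-1}dg$ converges for $\Re s\geq 1$ \cite[\S 1]{JS}, and is rational in $q^{-s}$ \cite[Theorem 2.7]{JPSS}. (Up to a constant, it is the Rankin--Selberg integral of $W$, $\overline W$ and the characteristic function of a small ball around $(0,\dots,0,1)$.)
\end{itemize}

\section{The regular representation of the symmetric space}\label{sec L2}

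\subsection{A bound for matrix coefficients}

\begin{lem}\label{lm schur}
Let $K'$ be an open subgroup of $K$, and $p_{K'}$ the orthogonal projection of $L^2(X)$ on its $K'$-fixed vectors. Then $p_{K'}R(g)p_{K'}$ has norm at most $[K:K']^2\,\Xi(g)$, for every $g\in G$.
\end{lem}

\begin{proof}
Put $A_gf(x)=\int_K\int_K f(xkgk')\,dk\,dk'$. We have the pointwise inequality $|p_{K'}R(g)p_{K'}f|\leq [K:K']^2A_g|f|$, so it is enough to show that $A_g$ has norm at most $\Xi(g)$ on $L^2(X)$.

The definition of $\Xi$ gives $A_g\xi=\Xi(g)\xi$. Hence the positive function $\omega_0(x)=\int_{K^\theta}\xi(kx)\,dk$ satisfies $A_g\omega_0=\Xi(g)\omega_0$. The function $h\mapsto\eta(h)^{-1}\xi(hx)$ on $H$ transforms on the left by the modulus character of $B^\theta$, and on such functions integration over $K^\theta$ is right $H$-invariant. Thus $\omega_0(hx)=\eta(h)\omega_0(x)$ for $h\in H$. Conjugation by $w_m$ preserves $H$ and inverts $\eta$, so
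\[\omega(x)=\big(\omega_0(x)\,\omega_0(w_mx)\big)^{1/2}\]
is a positive function on $X$. By Cauchy--Schwarz, $A_g\omega\leq \Xi(g)\omega$.

We conclude with Schur's test. Cauchy--Schwarz gives $|A_gf|^2\leq A_g\omega\cdot A_g(|f|^2/\omega)$, whence
\[\int_X|A_gf|^2\leq\Xi(g)\int_X\omega\, A_g\Big(\frac{|f|^2}{\omega}\Big)=\Xi(g)\int_X (A_{g^{-1}}\omega)\frac{|f|^2}{\omega}\leq \Xi(g)^2\int_X|f|^2.\qedhere\]
\end{proof}

\subsection{Decomposition into irreducible representations}

\begin{prop}\label{prop decomposition}
Let $L^2(X)\simeq\int_Z^\oplus\CH_z\,dz$ be any decomposition into irreducible representations, and let $\sigma_z$ be the smooth part of $\CH_z$. After removing a null set from $Z$, the following hold for every $z$.
\begin{enumerate}
\item The components $f_z$ of the functions $f\in\sm_c(X)$ can be chosen so that $f\mapsto f_z$ is a nonzero $G$-map $\sm_c(X)\to\sigma_z$.
\item If $v,v'\in\sigma_z$ are fixed by an open subgroup $K'$ of $K$, then
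\[|\langle v',\sigma_z(g)v\rangle|\leq [K:K']^2\,\Xi(g)\,\|v\|\,\|v'\|\qquad (g\in G).\]
\item The representations $\sigma_z$ and $\overline{\sigma_z}$ are tempered and distinguished.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The spaces $\sm_c(X)$ and $\sm_c(G)$ have countable bases. Choose components for the basis vectors of $\sm_c(X)$ and extend linearly. Equivariance under $\sm_c(G)$ amounts to countably many identities, each true almost everywhere. It implies that $f\mapsto f_z$ is a $G$-map with values in $\sigma_z$. The set of $z$ for which this map is zero is null, because $\sm_c(X)$ is dense in $L^2(X)$.

(2) The norm of a decomposable operator is the essential supremum of the norms of its components. Apply this to the operators of Lemma \ref{lm schur}. There are only countably many groups $K'$ and double cosets $K'gK'$.

(3) By (2) and (A), $\sigma_z$ is tempered. The adjoint of the map in (1) embeds $\sigma_z$ in $\sm(X)$, so $\sigma_z$ is distinguished. Both properties are preserved by complex conjugation.
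\end{proof}

\subsection{The linear model in odd rank}

\begin{lem}\label{lm odd}
In the linear case, for $k\geq 1$, the representation $L^2(X_{2k+1})$ is unitarily induced from the representation $L^2(X_{2k})\otimes\triv$ of the standard parabolic subgroup of type $(2k,1)$.
\end{lem}

\begin{proof}
Let $l\in\{k,k+1\}$, and let $Q=MU$ be the standard parabolic subgroup of $G_{k+l}$ of type $(k,l)$. The group $H_{k+l}$ is conjugate to $M=G_k\times G_l$. So $L^2(X_{k+l})$ is induced from the representation $\uInd_M^Q\triv$, which is realized on $L^2(U)$.

The characters of $U\simeq\CM_{k\times l}(F)$ are the maps $x\mapsto\psi(\Tr(xy))$ with $y\in\CM_{l\times k}(F)$, and $M$ acts on them by $y\mapsto g_2yg_1^{-1}$. The matrices $y$ of rank $k$ form one orbit, whose complement is null. As a base point take $y_0=I_k$ if $l=k$, and $y_0=\left(\begin{smallmatrix}I_k\\0\end{smallmatrix}\right)$ if $l=k+1$. Let $M_0$ be its stabilizer, and let $\Theta$ be the character of $M_0U$ which is trivial on $M_0$ and given by $y_0$ on $U$. The Fourier transform on $U$ identifies $\uInd_M^Q\triv$ with $\uInd_{M_0U}^Q\Theta$. Hence
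\[L^2(X_{k+l})\simeq\uInd_{M_0U}^{G_{k+l}}\Theta.\]
For $l=k$ and $l=k+1$ respectively, $M_0U$ consists of the invertible matrices
\[\begin{pmatrix} g&x\\ &g\end{pmatrix}\quad\text{and}\quad\begin{pmatrix} g&x&*\\ &g&*\\ &&*\end{pmatrix}\qquad (g\in G_k,\ x\in\CM_k(F)),\]
and in both cases $\Theta$ takes the value $\psi(\Tr(g^{-1}x))$. Induction in stages through the parabolic subgroup of type $(2k,1)$ gives the result.
\end{proof}

\section{Compactly supported Whittaker functions}\label{sec compact}

\subsection{Test functions}

Let $\fc$ be the largest fractional ideal of $E$ on which $\psi$ is trivial. For $r\geq 1$ choose $\beta\in E^\times$ with $\beta\fc=\fp^{2r}$, and put
\[D=\diag(1,\beta,\dots,\beta^{m-1}),\qquad \Lambda_r=D\,\CM_m(\fp^r)\,D^{-1},\qquad J_r=1+\Lambda_r.\]
Thus $y\in\Lambda_r$ means that $y_{ij}\in\beta^{i-j}\fp^r$ for all $i,j$. The group $J_r$ has the Iwahori factorization $J_r=(J_r\cap N)J_r^-$, where $J_r^-=J_r\cap B^-$. The groups $J_r^-$ form a basis of neighbourhoods of $1$ in $B^-$.

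Let $e$ be the matrix with entries $e_{i+1,i}=1$ and all other entries zero. The formula
\[\chi_r(1+y)=\psi(\Tr(ey))=\psi\big(\textstyle\sum_i y_{i,i+1}\big)\]
defines a character of $J_r$, because $(yy')_{i,i+1}\in\beta^{-1}\fp^{2r}=\fc$ for $y,y'\in\Lambda_r$. It agrees with $\psi$ on $J_r\cap N$ and is trivial on $J_r^-$. We let $\Psi_r\in\CS$ be the function supported on $NJ_r=NJ_r^-$ such that
\[\Psi_r(uj)=\psi(u)\chi_r(j)\qquad(u\in N,\ j\in J_r).\]

\begin{lem}\label{lm span}
The right translates of the functions $\Psi_r$ span $\CS$, and $\ell(\Psi_r)>0$.
\end{lem}

\begin{proof}
The translates of the open set $NB^-$ cover $G$, so it suffices to consider $\Psi\in\CS$ supported in $NB^-$. Its restriction to $B^-$ lies in $\sm_c(B^-)$. For $r$ large, it is thus a linear combination of characteristic functions of cosets $J_r^-b$, and $\Psi$ is the same combination of the $R(b^{-1})\Psi_r$.

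If $h=ub\in H$ with $u\in N$ and $b\in B^-$, then $u\in N^\theta$ by uniqueness of this factorization. So $\Psi_r$ takes only the values $0$ and $1$ on $H$, and $\Psi_r(1)=1$.
\end{proof}

\subsection{Compactness of the support of the period}

For $\Psi\in\CS$ put
\[\CP\Psi(g)=\ell(R(g)\Psi)=\int_{N^\theta\backslash H}\Psi(hg)\,dh.\]
This defines a $G$-map $\CP:\CS\to\sm(X)$.

\begin{prop}\label{prop support}
The function $\CP\Psi_r$ is supported in $HJ_r$. Consequently $\CP$ maps $\CS$ into $\sm_c(X)$.
\end{prop}

\begin{proof}
By Lemma \ref{lm span}, only the first assertion needs proof. Let $\fh=\CM_m(E)^\theta$. We identify $\CM_m(E)$ with its Pontryagin dual by the pairing $\psi(\Tr(xy))$. Then $\Lambda_r^\perp=\beta^{-1}\Lambda_r$. In the Galois case $\fh^\perp=\CM_m(F)$, since $\psi$ is trivial on $F$. In the linear case $\fh^\perp$ consists of the $Y$ with $Y_{ij}=0$ for $i-j$ even.

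Let $v={}^t(1,0,\dots,0)$, and for $Y\in\CM_m(E)$ let $\kappa(Y)$ be the matrix with columns $v,Yv,\dots,Y^{m-1}v$. It has three properties.
\begin{itemize}
\item[(i)] If $g\in G$ fixes $v$, in particular if $g\in N$, then $\kappa(gYg^{-1})=g\kappa(Y)$.
\item[(ii)] If $Y\in\fh^\perp$, then $\kappa(Y)\in\fh$. This is clear in the Galois case. In the linear case it holds because $Y$ maps the span of the odd basis vectors to that of the even ones, and conversely.
\item[(iii)] If $Y\in e+\Lambda_r^\perp$, then $\kappa(Y)\in J_r$. Indeed $DeD^{-1}=\beta e$, so $Y=\beta^{-1}DY_0D^{-1}$ with $Y_0\equiv e \bmod \fp^r$. Hence $\kappa(Y)=D\kappa(Y_0)D^{-1}$, and $\kappa(Y_0)\equiv\kappa(e)=1 \bmod \fp^r$.
\end{itemize}

The function $f=\CP\Psi_r$ vanishes outside $HNJ_r$, and $f(hgj)=\chi_r(j)f(g)$ for $h\in H$ and $j\in J_r$. Suppose that $f(u)\neq 0$ with $u\in N$. Then $\chi_r$ is trivial on $J_r\cap u^{-1}Hu=1+(\Lambda_r\cap u^{-1}\fh u)$. This says that
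\[e\in(\Lambda_r\cap u^{-1}\fh u)^\perp=\Lambda_r^\perp+u^{-1}\fh^\perp u,\]
where no closure is needed since the sum is an open subgroup. So there is $Y\in e+\Lambda_r^\perp$ with $uYu^{-1}\in\fh^\perp$. By (iii), $\kappa(Y)\in J_r$. By (i) and (ii), $u\kappa(Y)=\kappa(uYu^{-1})\in\fh\cap G=H$. Therefore $u\in HJ_r$.
\end{proof}

\subsection{Whittaker functions as matrix coefficients}

The same test functions give a quick proof of a familiar estimate.

\begin{lem}\label{lm coefficient}
Let $K'$ be an open normal subgroup of $K$. There are $C\geq 1$ and $\Psi_0\in\CS$ such that, for all $K'$-fixed $W\in\Ind_N^G(\psi)$, all $t\in T$ and all $k\in K$:
\begin{enumerate}
\item $W(tk)=0$ unless $|t_i/t_{i+1}|\leq C$ for all $i$;
\item $|W(tk)|\leq |(\Psi_0,R(tk)W)|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in N\cap K'$ we have $W(tk)=W(tuk)=\psi(tut^{-1})W(tk)$, which gives (1). If $t$ satisfies the inequalities in (1), then $b\mapsto t^{-1}bt$ multiplies each entry of $b\in B^-$ by a scalar of absolute value at most $C^{m-1}$. So there is an $r$ such that $t^{-1}J_r^-t\subseteq K'$ for all these $t$. Then $W(ubtk)=\psi(u)W(tk)$ for $u\in N$ and $b\in J_r^-$, and therefore
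\[(\Psi_r,R(tk)W)=(\Psi_r,\Psi_r)\,\overline{W(tk)}.\]
Take $\Psi_0=\Psi_r/(\Psi_r,\Psi_r)$. For the remaining $t$, (2) follows from (1).
\end{proof}

Combining (2) with (A) gives the following.

\begin{cor}\label{cor tempered}
If $\sigma$ is irreducible and tempered and $W\in\CW(\sigma,\psi)$, then $|W(tk)|\prec\delta(t)^{1/2}(1+\|t\|)^d$ on $T\times K$ for some $d$.
\end{cor}

\section{The relative converse theorem}\label{sec RLC}

From now on $m$ is odd in the linear case, so that $\eta=\triv$ on $H=H_m$.

\subsection{Exponentially decreasing functions}

We call $\Phi\in\Ind_N^G(\psi)$ \emph{exponentially decreasing} if, for some $\varepsilon>0$,
\[|\Phi(tk)|\prec\delta(t)^{1/2}q^{-\varepsilon\|t\|}\qquad(t\in T,\ k\in K).\]
For such a function, $\ell(\Phi)$ converges absolutely by \eqref{eq iwH}. If $W$ is a Whittaker function of a tempered representation, then \eqref{eq iwG} and Corollary \ref{cor tempered} show that $(|\det|^s\Phi,W)$ converges absolutely for $|\Re s|<\varepsilon$.

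\begin{lem}\label{lm decay}
Let $\pi$ be an irreducible generic unitary representation of $G_{m+1}$ and $W\in\CW(\pi,\psi)$. Then $W_1(g)=W(\diag(g,1))$ is exponentially decreasing, and $|\det|$ is bounded on its support.
\end{lem}

\begin{proof}
By Lemma \ref{lm coefficient}(1) for $G_{m+1}$, all the $|t_i|$ are bounded on the set where $W_1(tk)\neq 0$. On this set we thus have $|\det t|\prec q^{-\|t\|}$. It remains to bound $|W_1(tk)|$ by a multiple of $\delta_m(t)^{1/2}|\det t|^\varepsilon(1+\|t\|)^d$, for some $\varepsilon>0$ and some $d$. If $\pi$ is tempered, Corollary \ref{cor tempered} does this with $\varepsilon=1/2$, because $\delta_{m+1}(\diag(t,1))=\delta_m(t)|\det t|$.

In general, let $c_j\geq 0$ be the integral of $|W_1|^2$ over the part of $N\backslash G$ where $\val(\det g)=j$. By (F), the Laurent series $\sum_j c_jx^j$ is rational and converges at $x=1$. It therefore has no pole with $0<|x|\leq 1$, so $c_j\prec q^{-2\varepsilon j}$ for some $\varepsilon>0$. Since $W_1$ is smooth, \eqref{eq iwG} gives $|W_1(tk)|^2\delta_m(t)^{-1}\prec c_{\val(\det t)}\prec|\det t|^{2\varepsilon}$.
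\end{proof}

\subsection{A criterion for the vanishing of the period}

\begin{prop}\label{prop vanishing}
Let $(\sigma_z)_{z\in Z}$ be as in Proposition \ref{prop decomposition}, and let $\Phi$ be exponentially decreasing. If $(\Phi,W)=0$ for all $z\in Z$ and all $W\in\CW(\sigma_z,\psi)$, then $\ell(\Phi)=0$.
\end{prop}

\begin{proof}
Let $K'$ be an open normal subgroup of $K$ fixing $\Phi$. Let $f\in\sm_c(X)$ be the characteristic function of $H\backslash HK'$ divided by the volume of this set.

By Propositions \ref{prop support} and \ref{prop decomposition}(1), $\Psi\mapsto(\CP\Psi)_z$ is a $G$-map $\CS\to\sigma_z$. Its adjoint is a $G$-map $\sigma_z\to\Ind_N^G(\psi)$. The image of $f_z$ under this adjoint is a $K'$-fixed function $W_z\in\CW(\sigma_z,\psi)$, possibly zero, and
\begin{equation}\label{eq adjoint}
(\Psi,R(g)W_z)=\langle(\CP\Psi)_z,\sigma_z(g)f_z\rangle\qquad(\Psi\in\CS,\ g\in G).
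\end{equation}
In particular each value $W_z(g)$ is measurable in $z$. For $\Psi\in\CS$ fixed by $K'$, we obtain
\begin{equation}\label{eq expansion}
\ell(\Psi)=\CP\Psi(1)=\langle\CP\Psi,f\rangle_{L^2(X)}=\int_Z(\Psi,W_z)\,dz.
\end{equation}

Take $\Psi_0$ as in Lemma \ref{lm coefficient}, and put $f'=\CP\Psi_0\in\sm_c(X)$. By that lemma, \eqref{eq adjoint} and Proposition \ref{prop decomposition}(2),
\[|W_z(tk)|\leq|\langle f'_z,\sigma_z(tk)f_z\rangle|\prec\Xi(t)\,\|f'_z\|\,\|f_z\|,\]
with a constant independent of $z$, $t$ and $k$. The function $z\mapsto\|f'_z\|\,\|f_z\|$ is integrable, since $f$ and $f'$ lie in $L^2(X)$. Hence \eqref{eq iwG} and (A) give
\[\int_Z\int_{N\backslash G}|\Phi(g)W_z(g)|\,dg\,dz\prec\int_T q^{-\varepsilon\|t\|}(1+\|t\|)^d\,dt<\infty.\]
Now $\Phi$ is the sum of its restrictions to the countably many double cosets $NgK'$, and each of these is a $K'$-fixed element of $\CS$. Apply \eqref{eq expansion} to each of them and sum. By Fubini's theorem,
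\[\ell(\Phi)=\int_Z(\Phi,W_z)\,dz=0.\qedhere\]
\end{proof}

\subsection{Proof of the theorem}

\begin{thm}\label{thm main}
Let $n\geq2$ and let $\pi$ be an irreducible generic unitary representation of $G_{an}$. If $\gamma(1/2,\pi,\pi',\psi)=1$ for every irreducible tempered distinguished representation $\pi'$ of $G_{a(n-1)}$, then $\pi$ is distinguished.
\end{thm}

\begin{proof}
Let $m=an-1$ and $\alpha=w_{m+1}\diag(w_m,1)=\left(\begin{smallmatrix}0&1\\ I_m&0\end{smallmatrix}\right)$. To $W\in\CW(\pi,\psi)$ we attach two elements of $\Ind_{N_m}^{G_m}(\psi)$:
\begin{align*}
W_1(g)&=W(\diag(g,1)),\\
W_2(g)&=\widetilde W(\diag(w_m{}^t\!g^{-1},1))=W(\alpha\,\diag(g,1)).
\end{align*}
Both are exponentially decreasing. This follows from Lemma \ref{lm decay} applied to $(\pi,\psi)$ and $(\pi^\vee,\psi^{-1})$, since $t\mapsto w_mt^{-1}w_m$ preserves $\delta(t)$ and $\|t\|$.

\smallskip
\emph{The functional equation.} Let $\sigma$ be an irreducible tempered distinguished representation of $G_m$. Then $\omega_\sigma(-1)=1$, because $-1\in H_m$. By Lemma \ref{lm decay}, the integrals $I(s,\cdot,\cdot)$ for $(\pi,\overline\sigma)$ and for the contragredient pair converge absolutely in an open half-plane containing $1/2$. By (D), $I(1/2,\cdot,\cdot)$ is not identically zero. So (E) shows that $\gamma(s,\pi,\overline\sigma,\psi)$ is holomorphic at $1/2$. The involution $g\mapsto w_m{}^t\!g^{-1}$ preserves the measure of $N_m\backslash G_m$, so the functional equation at $1/2$ reads
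\begin{equation}\label{eq FE}
(W_2,W')=\gamma(1/2,\pi,\overline\sigma,\psi)\,(W_1,W')\qquad(W'\in\CW(\sigma,\psi)).
\end{equation}

\smallskip
\emph{Comparison of two periods.} We choose a family $(\sigma_z)$ as in Proposition \ref{prop decomposition} for $L^2(X_m)$, such that $c=\gamma(1/2,\pi,\overline{\sigma_z},\psi)$ does not depend on $z$. In the Galois case any decomposition will do, and $c=1$ by hypothesis. In the linear case, start from a family $(\sigma'_z)$ for $L^2(X_{m-1})$. Its members and their complex conjugates are tempered and distinguished. By Lemma \ref{lm odd}, (B) and (C), the representations $\sigma_z=\sigma'_z\times\triv$ give a decomposition of $L^2(X_m)$ into irreducibles. The hypothesis applies to $\overline{\sigma'_z}$, so multiplicativity of gamma factors gives $c=\gamma(1/2,\pi,\triv,\psi)$.

By \eqref{eq FE}, Proposition \ref{prop vanishing} applies to $\Phi=W_2-cW_1$. Thus
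\begin{equation}\label{eq periods}
\mu(W):=\ell(W_2)=c\,\ell(W_1)\qquad(W\in\CW(\pi,\psi)).
\end{equation}
By (D) for $(\pi^\vee,\psi^{-1})$, every element of $\CS$ is of the form $W_2$. So $\mu\neq0$ by Lemma \ref{lm span}.

\smallskip
\emph{Invariance.} The form $\mu$ is visibly invariant under $L=\diag(H_m,1)$. Let $V$ be the group of matrices $\left(\begin{smallmatrix}I_m&*\\0&1\end{smallmatrix}\right)$ lying in $H_{m+1}$. The group $L$ normalizes $V$ and ${}^tV$. Since $\alpha$ normalizes $H_{m+1}$, both $V$ and $\alpha\,{}^tV\alpha^{-1}$ lie in $N_{m+1}^\theta$, on which $\psi$ is trivial. So translating $W$ by $V$ does not change $W_1$ on $H_m$, and translating it by ${}^tV$ does not change $W_2$ on $H_m$. By \eqref{eq periods}, $\mu$ is invariant under $V$ and ${}^tV$.

In the Galois case, $V$ and ${}^tV$ generate $\SL_n(F)$, and $L=\GL_{n-1}(F)$. In the linear case they generate $1\times\SL_n(F)$ inside $H_{m+1}=\GL_n(F)\times\GL_n(F)$, and $L=\GL_n(F)\times\GL_{n-1}(F)$. As $n\geq 2$, the groups $L$, $V$ and ${}^tV$ generate $H_{m+1}$ in both cases. Hence $\mu$ is a nonzero $H_{an}$-invariant linear form on $\pi$.
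\end{proof}

\begin{rem}
In characteristic zero, the opposite implication is \cite[Theorem 3.7]{MO} in the Galois case and \cite[Corollary 4.4]{Mat} in the linear case. The condition of Theorem \ref{thm main} therefore characterizes distinction among generic unitary representations.
\end{rem}

\end{document}
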